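\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the limiting absorption principle
in three dimensions for $L^{3/2}$ potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a short-range potential $V$, the limiting absorption principle of
Agmon~\cite{Ag} says that the resolvent of $H=-\Delta+V$ stays bounded between
weighted $L^2$ spaces as the spectral parameter approaches the positive axis.
Behind the free case of this principle lies the trace lemma. If one trades that
lemma for the Stein--Tomas restriction theorem, the weights give way to Lebesgue
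exponents, and in $\R^3$ one is led to the bound of Kenig, Ruiz and
Sogge~\cite{KRS},
\begin{equation}\label{eq:KRS}
\|R_0(k^2)\|_{\frac43\to4}\les |k|^{-\frac12}.
\end{equation}
Here $k$ lies in the quadrant $Q=\{\Re k>0,\ \Im k\ge0\}$, and $R_0(k^2)$ is
convolution with
\[
G_k(x)=\frac{e^{ik|x|}}{4\pi|x|}.
\]
Thus $R_0(k^2)=(-\Delta-k^2)^{-1}$ if $\Im k>0$, while real $k$ gives the
outgoing boundary value. Since $|G_k(x)|\le|x|^{-1}$, one also has
\begin{equation}\label{eq:HLS}
\|R_0(k^2)\|_{\frac65\to6}+\|R_0(k^2)\|_{\frac43\to12}\les1
\end{equation}
by fractional integration. Goldberg and Schlag~\cite{GS} carried \eqref{eq:KRS}
over to $H$ for real $V\in L^{\frac32}\cap L^p$ with $p>\frac32$. We give a short
and self-contained proof of their theorem, in which the condition $V\in L^p$ is
not needed. As usual $H$ denotes the self-adjoint form sum, whose domain is
$\{u\in W^{1,2}:-\Delta u+Vu\in L^2\}$.

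\begin{theorem}\label{thm:main}
Suppose that $V\in L^{\frac32}(\R^3)$ is real and that $\lambda_0>0$. Then
\begin{equation}\label{eq:main}
\big\|(H-(\lambda^2+i\eps))^{-1}\big\|_{\frac43\to4}
\le C(\lambda_0,V)\,\lambda^{-\frac12}
\qquad\text{for all }\lambda\ge\lambda_0,\ \eps>0.
\end{equation}
Consequently, $H$ has neither eigenvalues nor singular continuous spectrum in
$(0,\infty)$.
\end{theorem}

The statement is known in this generality, see Mizutani~\cite{Miz}. Other
extensions of~\cite{GS} are due to Ionescu and Schlag~\cite{IS} and to Huang, Yao
and Zheng~\cite{HYZ}. What we have to offer is the proof.

The difficulty in Theorem~\ref{thm:main} is to show that the equation
$u=-R_0(k^2)Vu$ has no nonzero solution when $k>0$. In~\cite{GS} this is done by
a bootstrap in $L^q$, a H\"older estimate for Fourier restrictions to nearby
spheres, and a weighted $L^2$ bound on $u$. These steps prepare for an appeal to
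the theorem of Ionescu and Jerison~\cite{IJ} on the absence of positive
eigenvalues. All the proofs that we know of depend on that theorem or on its
extension by Koch and Tataru~\cite{KT}, and both are long arguments built on
delicate $L^p$ Carleman estimates. We use neither. Instead we prove from scratch
the following inequality of Ionescu--Jerison type.

\begin{theorem}\label{thm:carl}
There is an absolute constant $C_0$ such that
\begin{equation}\label{eq:carl}
\big\||x|^mu\big\|_6\le C_0\big\||x|^m(\Delta+1)u\big\|_{\frac65}
\end{equation}
for all Schwartz functions $u$ on $\R^3$ and all integers $m\ge0$.
\end{theorem}

The idea fits in a few lines. Green's formula in a half-space expresses $u(x)$
through the normal derivative of $u$ on the plane tangent at $x$ to the sphere of
radius $|x|$. This plane is a union of lines through $x$. Integration against
$\cos t$ along such lines turns $\Delta+1$ into the two-dimensional Laplacian, and
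in two dimensions the weight $z^m$ can be inserted into Cauchy's formula at no
cost. The outcome is a pointwise bound by a positive kernel which does not depend
on $m$.

Several ideas are borrowed. The passage from rapid decay to compact support to
vanishing is the classical scheme, as described in~\cite{KT}.
Sawyer~\cite{Saw} discovered that in three dimensions a pointwise kernel bound
suffices for unique continuation for the Laplacian. The kernel implicit in our
proof is a relative of Henrici's representation of axially symmetric
waves~\cite{Hen}, and of Yarmukhamedov's fundamental solutions, which carry an
entire function as a parameter, see~\cite{Yar} and~\cite{Ike}. To obtain rapid
decay we use a smooth form of Faddeev's directional Green function~\cite{Fad}.
Our argument is tied to $\R^3$, and it does not reach the potentials $V\in L^2$
that are covered by~\cite{IS} and~\cite{KT}.

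Only textbook results are quoted: the Riesz--Thorin theorem, the
Hardy--Littlewood maximal theorem, the Fredholm alternative, Stone's formula, and
fractional integration. By the latter we mean that convolution with
$|x|^{-\alpha}$ maps $L^p(\R^d)$ to $L^q(\R^d)$ if $1<p<q<\infty$ and
$\frac1p-\frac1q=1-\frac\alpha d$. Section~\ref{sec:free} contains everything
that concerns the free operator, including proofs of \eqref{eq:KRS} and
Theorem~\ref{thm:carl}. The potential enters in Section~\ref{sec:pert}, which ends
with the proof of Theorem~\ref{thm:main}.

\section{The free resolvent}\label{sec:free}

We begin with \eqref{eq:KRS}, which is needed only for $\Im k>0$. It is proved by
treating one coordinate as time, in the manner familiar from Strichartz
estimates.

\begin{lemma}\label{lem:free}
If $k\in Q$ and $\Im k>0$, then \eqref{eq:KRS} holds, and
\begin{equation}\label{eq:off}
\|R_0(k^2)\|_{\frac43\to6}+\|R_0(k^2)\|_{\frac65\to4}\les|k|^{-\frac14}.
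\end{equation}
\end{lemma}

\begin{proof}
Since $G_k=\sum_{j=1}^3x_j^2|x|^{-2}G_k$, it is enough by symmetry to prove
\eqref{eq:KRS} for convolution with $K=t^2|x|^{-2}G_k$, where
$x=(t,x')\in\R\times\R^2$. Fix $t\ne0$ and let $\mathcal F$ be the Fourier
transform in $x'$. One has $\mathcal FG_k(t,\xi)=e^{-\mu|t|}/(2\mu)$, where
$\mu^2=|\xi|^2-k^2$ and $\Re\mu>0$. In fact $\Re\mu\ge\Im k$, because
\[
2(\Re\mu)^2=|\mu^2|+\Re\mu^2\ge|k^2|-\Re k^2=2(\Im k)^2.
\]
Now consider the identity
\[
ik\,\frac{t}{|x|}\,G_k=\partial_tG_k+\frac{t}{|x|^2}\,G_k.
\]
The transform of the first term on the right has modulus
$\frac12e^{-|t|\Re\mu}$. The second term has $L^1(dx')$ norm at most
$\frac12e^{-|t|\Im k}$, since $\int|t||x|^{-3}\,dx'=2\pi$. Hence
$|\mathcal F(t|x|^{-1}G_k)|\le|k|^{-1}e^{-|t|\Im k}$. We apply this with $k+is$
in place of $k$. As $|x|^{-1}G_k=\int_0^\infty G_{k+is}\,ds$, we obtain
\[
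|\mathcal FK(t,\xi)|\le|t|\int_0^\infty\frac{e^{-s|t|}}{|k+is|}\,ds\le|k|^{-1}.
\]
Also $|K(t,x')|\le|t|^{-1}$. By Riesz--Thorin, convolution with $K(t,\cdot)$ maps
$L^{\frac43}(\R^2)$ to $L^4(\R^2)$ with norm at most $|kt|^{-\frac12}$.
Minkowski's inequality and fractional integration in $t$ now give \eqref{eq:KRS}.

The first bound in \eqref{eq:off} follows from \eqref{eq:KRS}, \eqref{eq:HLS} and
$\|u\|_6^2\le\|u\|_4\|u\|_{12}$. The second is its transpose.
\end{proof}

The next lemma shows that if a source radiates no energy, then its field at $x$
is essentially unaffected by the part of the source lying in $|y|\le|x|/2$.

\begin{lemma}\label{lem:decay}
Let $g\in L^{\frac65}(\R^3)$ and $u=G_1*g$, and suppose that
$\langle u,g\rangle$ is real. Then for all $R\ge1$ and $N\ge1$,
\begin{equation}\label{eq:decay}
\|u\|_{L^6(|x|>2R)}\le C\,\|g\|_{L^{\frac65}(|x|>R)}+C_NR^{-N}\|g\|_{\frac65},
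\end{equation}
where $C$ is absolute.
\end{lemma}

\begin{proof}
Let $g_n=g\chi_{[|y|<n]}\in L^1$. From
$\Im G_1(x)=(4\pi)^{-2}\int_{S^2}e^{ix\cdot\omega}\,d\omega$ and \eqref{eq:HLS},
\begin{equation}\label{eq:trace}
\int_{S^2}|\widehat{g_n}(\omega)|^2\,d\omega
=(4\pi)^2\Im\langle G_1*g_n,g_n\rangle\longrightarrow
(4\pi)^2\Im\langle u,g\rangle=0.
\end{equation}
Fix a smooth function $\psi$ on $\R$ which equals $0$ on $(-\infty,-\frac12]$ and
$1$ on $[\frac12,\infty)$. For $e\in S^2$ and $X\in\R^3$ put
\[
h_e(X)=\frac{i}{8\pi^2}\int_{S^2}e^{iX\cdot\omega}\psi(e\cdot\omega)\,d\omega.
\]
Let $A(\theta)$ be the mean of $\psi(e\cdot\omega)$ over the circle of those
$\omega$ which make the angle $\theta$ with $X$. Each derivative of $A$ is bounded
uniformly in $e$ and $X$. Polar coordinates about $X$ and an integration by parts
give
\[
4\pi|X|\,h_e(X)=A(0)e^{i|X|}-A(\pi)e^{-i|X|}
+\int_0^\pi A'(\theta)e^{i|X|\cos\theta}\,d\theta.
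\]
Therefore $|h_e(X)|\les|X|^{-1}$. If the angle between $X$ and $e$ is at most
$\frac\pi6$, then $A=1$ on $[0,\frac\pi6]$ and $A=0$ on $[\frac{5\pi}6,\pi]$. The
phase $\cos\theta$ is then non-stationary on the support of $A'$, and further
integrations by parts show that
\begin{equation}\label{eq:cone}
|G_1(X)-h_e(X)|\le C_N|X|^{-N-1}\qquad\text{if }\angle(X,e)\le\tfrac\pi6.
\end{equation}

Almost every $x$ satisfies $\int|x-y|^{-1}|g(y)|\,dy<\infty$. For such $x$ and
every $e$, dominated convergence and \eqref{eq:trace} yield
$h_e*g(x)=\lim_n h_e*g_n(x)=0$. We may therefore let $e$ depend on $x$ and write
\[
u(x)=\int(G_1-h_e)(x-y)\,g(y)\,dy,\qquad e=x/|x|.
\]
If $|x|>2R$ and $|y|\le R$, then $\angle(x-y,e)\le\frac\pi6$ and
$|x-y|\ge|x|/2$. By \eqref{eq:cone} and H\"older's inequality, for $|x|>2R$,
\[
|u(x)|\le C\int_{|y|>R}\frac{|g(y)|}{|x-y|}\,dy
+C_N|x|^{-N-1}R^{\frac12}\|g\|_{\frac65}.
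\]
Taking $L^6$ norms over $|x|>2R$ proves \eqref{eq:decay}.
\end{proof}

We turn to the pointwise bound behind Theorem~\ref{thm:carl}. Let
\[
c(x,y)=\frac{|x\cdot(x-y)|}{|x|\,|x-y|}
\]
be the absolute value of the cosine of the angle between $x$ and $x-y$.

\begin{lemma}\label{lem:point}
Let $u$ be a Schwartz function, $g=(\Delta+1)u$, and $m\ge0$ an integer. Then for
$x\neq0$, with an absolute constant,
\begin{equation}\label{eq:point}
|x|^m|u(x)|\les\int_{\R^3}\frac{|y|^m|g(y)|}{|x-y|\,c(x,y)^{\frac18}}\,dy.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $u$ is real and that $x=re_1$, where $e_1=(1,0,0)$ and $r>0$.
The function $\Phi(y)=\cos(|x-y|)/|x-y|$ solves $(\Delta+1)\Phi=0$ away from $x$,
and $\partial_1\Phi=0$ on the plane $y_1=r$. Green's formula in the half-space
$y_1>r$, with a small half-ball around $x$ removed, gives in the limit
\begin{equation}\label{eq:green}
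-2\pi u(x)=\int_{y_1>r}\Phi g\,dy+\int_{y_1=r}\Phi\,\partial_1u\,dS.
\end{equation}
In the first integral $|y|\ge r$. After multiplication by $r^m$ it is therefore
bounded by the right-hand side of \eqref{eq:point}. In the second we use polar
coordinates centered at $x$. With $\eta=(0,\cos\phi,\sin\phi)$ it becomes
\[
\int_0^\pi I(\phi)\,d\phi,\qquad
I(\phi)=\int_{-\infty}^\infty\partial_1u(x+t\eta)\cos t\,dt.
\]

Fix $\phi$ and let $\eta^\perp=(0,-\sin\phi,\cos\phi)$. Write
$y=ae_1+b\eta^\perp+t\eta$ and $z=a+ib$, and define a real Schwartz function on
the $z$-plane by
\[
U(z)=\int_{-\infty}^\infty u(y)\cos t\,dt.
\]
Then $I(\phi)=\partial_aU(r)$. Two integrations by parts in $t$ show that
\[
(\partial_a^2+\partial_b^2)U=\int_{-\infty}^\infty g(y)\cos t\,dt.
\]
Because $z^m$ is holomorphic, the function $F=z^m(\partial_a-i\partial_b)U$
satisfies $(\partial_a+i\partial_b)F=z^m(\partial_a^2+\partial_b^2)U$. Since
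$1/(2\pi z)$ is a fundamental solution of $\partial_a+i\partial_b$, it follows
that
\[
F(r)=\frac1{2\pi}\int_{\R^3}\frac{z^m\,g(y)\cos t}{r-z}\,dy.
\]
Now $\Re F(r)=r^mI(\phi)$ and $|z|\le|y|$, so that
\begin{equation}\label{eq:line}
r^m|I(\phi)|\le\frac1{2\pi}\int_{\R^3}\frac{|y|^m|g(y)|}{|r-z|}\,dy.
\end{equation}

It remains to integrate in $\phi$. If $(y_2,y_3)=\rho(\cos\phi_0,\sin\phi_0)$,
then
\[
|r-z|^2=(r-y_1)^2+\rho^2\sin^2(\phi-\phi_0).
\]
Thus $|r-z|/|x-y|$ is at least $c(x,y)$ and at least $|\sin(\phi-\phi_0)|$. Hence
\[
\int_0^\pi\frac{d\phi}{|r-z|}
\le\frac1{|x-y|\,c(x,y)^{\frac18}}
\int_0^\pi\frac{d\phi}{|\sin(\phi-\phi_0)|^{\frac78}}
\les\frac1{|x-y|\,c(x,y)^{\frac18}}.
\]
Together with \eqref{eq:green} and \eqref{eq:line} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carl}]
Hedberg's proof of fractional integration~\cite{Hed} absorbs the factor
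$c^{-\frac18}$. Let $f(y)=|y|^m|(\Delta+1)u(y)|$ and
$f^*=(\mathcal M f^{\frac76})^{\frac67}$, where $\mathcal M$ is the
Hardy--Littlewood maximal operator. Since $\frac76<\frac65$, one has
$\|f^*\|_{\frac65}\les\|f\|_{\frac65}$. Polar coordinates show that the integral
of $c(x,y)^{-\frac78}$ over $|x-y|\le s$ is a fixed finite multiple of $s^3$. By
H\"older's inequality, the shell $s/2<|x-y|\le s$ therefore contributes to
\eqref{eq:point} at most a constant times
\[
s^2\Big(s^{-3}\int_{|x-y|\le s}f^{\frac76}\,dy\Big)^{\frac67}
\les\min\big(s^2f^*(x),\ s^{-\frac12}\|f\|_{\frac65}\big).
\]
Summing over dyadic $s$ gives
$|x|^m|u(x)|\les f^*(x)^{\frac15}\|f\|_{\frac65}^{\frac45}$, and \eqref{eq:carl}
follows by taking $L^6$ norms.
\end{proof}

\section{The perturbed resolvent}\label{sec:pert}

Throughout this section $V\in L^{\frac32}(\R^3)$ is real. We first solve the
uniqueness problem mentioned in the introduction.

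\begin{lemma}\label{lem:unique}
If $k\in Q$ and $u\in L^6(\R^3)$ satisfies $u=-R_0(k^2)Vu$, then $u=0$.
\end{lemma}

\begin{proof}
Let $g=-Vu\in L^{\frac65}$, and note that $(-\Delta+V)u=k^2u$ as distributions.
If $\Im k>0$, then $u\in W^{1,2}$ because $g\in W^{-1,2}$. So $u$ lies in the
domain of $H$ and $Hu=k^2u$. As $k^2$ is not real, $u=0$.

If $k$ is real, we rescale so that $k=1$. The pairing
$\langle u,g\rangle=-\int V|u|^2$ is real, so Lemma~\ref{lem:decay} applies. With
$M(R)=\|u\|_{L^6(|x|>R)}$ it gives
\[
M(2R)\le C\,\|V\|_{L^{\frac32}(|x|>R)}\,M(R)+C_NR^{-N}\|g\|_{\frac65}.
\]
Fix $N$. For large $R$ the coefficient of $M(R)$ is at most $2^{-N-1}$. The numbers
$a_j=2^{jN}M(2^j)$ then satisfy $a_{j+1}\le\frac12a_j+2^NC_N\|g\|_{\frac65}$ for
large $j$, so they are bounded. Since $N$ is arbitrary, $(1+|x|)^mu\in L^6$ and
$(1+|x|)^mVu\in L^{\frac65}$ for every $m$.

In particular, the convolution of $u$ with a $C_0^\infty$ mollifier is a Schwartz
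function. Mollification commutes with $\Delta+1$ and converges in these weighted
spaces. Since $(\Delta+1)u=Vu$, Theorem~\ref{thm:carl} implies that
\[
\big\||x|^mu\big\|_6\le C_0\big\||x|^mVu\big\|_{\frac65},\qquad m=0,1,2,\dots
\]
For $R>0$ let $\nu(R)$ be the $L^{\frac32}$ norm of $V$ on the set
$\{|x|>R,\ u(x)\ne0\}$. Suppose that $\nu(R)\le1/(2C_0)$. Splitting the last norm
at $|x|=R$, we find
\[
\big\||x|^mu\big\|_6\le C_0R^m\|Vu\|_{\frac65}+\tfrac12\big\||x|^mu\big\|_6.
\]
Thus $\|(|x|/R)^mu\|_6$ is bounded in $m$. This forces $u=0$ almost everywhere on
$|x|>R$, and so $\nu(R)=0$. We have shown that $\nu$ takes no value in
$(0,1/(2C_0)]$. But $\nu$ is continuous and tends to zero at infinity. Hence it
vanishes identically, which means that $Vu=0$ and so $u=0$.
\end{proof}

What remains is standard Birman--Schwinger theory. Set $v=|V|^{\frac12}$ and
$w=v\operatorname{sgn}V$, so that $v,w\in L^3$ and $V=vw$, and let
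$B(k)=wR_0(k^2)v$.

\begin{lemma}\label{lem:inverse}
The operator $I+B(k)$ is invertible on $L^2(\R^3)$ for all $k\in Q$, and for each
$\lambda_0>0$,
\[
\sup_{\Re k\ge\lambda_0,\ \Im k>0}\big\|(I+B(k))^{-1}\big\|_{2\to2}<\infty.
\]
\end{lemma}

\begin{proof}
The kernel of $B(k)$ is continuous in $k$ and is dominated by
$v(x)v(y)|x-y|^{-1}$, which lies in $L^2(\R^6)$ by fractional integration. So
$B(k)$ is a Hilbert--Schmidt operator which depends continuously on $k\in Q$. If
$\varphi+B(k)\varphi=0$ with $\varphi\in L^2$, then $u=R_0(k^2)v\varphi\in L^6$
satisfies $\varphi=-wu$, and hence $u=-R_0(k^2)Vu$. By Lemma~\ref{lem:unique},
$\varphi=0$. The Fredholm alternative shows that $(I+B(k))^{-1}$ exists, and by
continuity it is bounded on compact subsets of $Q$.

For large $k$, let $v_n,w_n\in L^3\cap L^4$ be the restrictions of $v,w$ to the
set $\{v\le n\}$. By \eqref{eq:HLS} and Lemma~\ref{lem:free}, for $\Im k>0$,
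\[
\|B(k)\|_{2\to2}\les\|v\|_3\|v-v_n\|_3+|k|^{-\frac12}\|v_n\|_4^2,
\]
where the last term bounds $w_nR_0(k^2)v_n$. Choosing first $n$ and then $|k|$
large makes $\|B(k)\|_{2\to2}\le\frac12$, and then the inverse has norm at
most~$2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\lambda^2+i\eps=k^2$ with $k\in Q$. Then $\Im k>0$ and
$|k|\ge\Re k\ge\lambda\ge\lambda_0$. Let $f\in L^2\cap L^{\frac43}$ and
$u=(H-k^2)^{-1}f\in W^{1,2}\subset L^6$. Since $(-\Delta-k^2)u=f-Vu$, we have
\[
u=R_0(k^2)f-R_0(k^2)v\varphi,\qquad\text{where }\varphi=wu\in L^2.
\]
Multiplying by $w$ gives $(I+B(k))\varphi=wR_0(k^2)f$. By Lemmas~\ref{lem:free}
and~\ref{lem:inverse}, with constants that now depend on $\lambda_0$ and $V$,
\begin{align*}
\|\varphi\|_2&\les\|w\|_3\|R_0(k^2)f\|_6\les|k|^{-\frac14}\|f\|_{\frac43},\\
\|u\|_4&\les|k|^{-\frac12}\|f\|_{\frac43}+|k|^{-\frac14}\|v\|_3\|\varphi\|_2
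\les\lambda^{-\frac12}\|f\|_{\frac43}.
\end{align*}
This is \eqref{eq:main}. In particular, $\langle(H-E-i\eps)^{-1}f,f\rangle$ is
bounded uniformly in $E\ge\lambda_0^2$ and $\eps>0$. By Stone's formula, the
spectral measure of $f$ has a bounded density on $(\lambda_0^2,\infty)$. Such $f$
are dense in $L^2$ and $\lambda_0$ is arbitrary, so $H$ has no singular spectrum
in $(0,\infty)$.
\end{proof}

\end{document}
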